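\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\s}{(-\Delta)^s}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[H\'enon-Gelfand-Liouville equation of arbitrary order]{A sharp Liouville theorem and Morse index bounds for the H\'enon-Gelfand-Liouville equation of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak solutions of
$$\s u=|x|^ae^u\quad\text{in}\quad\Rn$$
for every order $0<s<n/2$ and every $a>-2s$. For $s>1$ we exclude solutions whose mean decreases quadratically or faster, and we show that this is necessary. We prove that a finite Morse index solution exists if and only if
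$$\frac{\Gamma(\frac n2)\Gamma(s)}{\Gamma(\frac{n-2s}{2})}\left(s+\frac a2\right)\leq\frac{\Gamma^2(\frac{n+2s}{4})}{\Gamma^2(\frac{n-2s}{4})}.$$
When this inequality holds, we construct a continuous stable solution. When it fails, we bound the Morse index in $B_R$ from below at the optimal rate $\log R$. We also obtain an interior $L^\infty$ estimate which is linear in the Morse index. The proofs use neither an extension problem nor a monotonicity formula.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the H\'enon-Gelfand-Liouville equation
\begin{equation}\label{eq}
\s u=|x|^ae^u\quad\text{in}\quad\Rn,
\end{equation}
in the whole range $0<s<n/2$, $a>-2s$. (For $a\leq-2s$ there is no solution, see Remark \ref{rem:a}.) The operator $\s$ is the Fourier multiplier $|\xi|^{2s}$, and we write $[\vp]_s^2=\int_{\Rn}\vp\,\s\vp\,dx$. Let $L_s(\Rn)$ be the space of functions with
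$$\|u\|_{L_s}:=\int_{\Rn}\frac{|u(x)|}{(1+|x|)^{n+2s}}dx<\infty.$$
Given an open set $\Omega$ and $V\in L^1_\loc(\Omega)$, the equation $\s u=V$ in $\Omega$ means that
\begin{equation}\label{weak}
\int_{\Rn}u\,\s\vp\,dx=\int_\Omega V\vp\,dx\quad\text{for all }\vp\in C_c^\infty(\Omega).
\end{equation}
Here $u\in L_s(\Rn)$ if $s$ is not an integer, while $u\in L^1_\loc$ suffices if it is. A solution of \eqref{eq} is a function satisfying \eqref{weak} with $V=|x|^ae^u\in L^1_\loc(\Rn)$. No further regularity is assumed.

For $V\geq0$, let $\ind(V;\Omega)$ be the supremum of the dimensions of the subspaces of $C_c^\infty(\Omega)$ on which the form
$$\vp\mapsto[\vp]_s^2-\int_\Omega V\vp^2dx$$
is negative definite. For a solution $u$ we put $\ind(u;\Omega)=\ind(|x|^ae^u;\Omega)$, and we call $u$ stable in $\Omega$ if this number is zero. We say that $u$ has finite Morse index if $\ind(u;\{|x|>R_0\})<\infty$ for some $R_0$. This includes all solutions which are stable outside a compact set.

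For $s=1$ and $a=0$, Farina \cite{Fa} ruled out stable solutions when $n\leq9$, and Dancer-Farina \cite{DF} ruled out finite Morse index solutions when $3\leq n\leq 9$. The weighted equation with $s=1$ was studied by Wang-Ye \cite{WY}. The case $s=2$, $a=0$, $5\leq n\leq12$ is due to Dupaigne-Ghergu-Goubet-Warnault \cite{DGGW}, who assume that the spherical means of $\Delta u$ tend to zero. For fractional orders, non-existence in the range \eqref{unstable} below has been proved by monotonicity formulas and blow-down analysis in three cases:
\begin{itemize}
\item by Hyder-Yang \cite{HY} for $0<s<1$ and $a=0$;
\item by Fazly-Hu-Yang \cite{FHY} for $0<s<1$ and $a>0$;
\item by Fazly-Wei-Yang \cite{FWY} for $1<s<2$ and $a=0$.
\end{itemize}
The first two results require $u\in W^{1,2}_\loc$ and $|x|^ae^u\in L^2_\loc$. The third concerns classical solutions $u\in L_{s/2}(\Rn)$ such that $(-\Delta)^{s/2}u$ vanishes at infinity. We know of no such theorem for $s>2$. For integer $s\geq3$, Farina-Ferrero \cite{FF} and Huang-Ye \cite{HuY} have studied the existence of solutions which are stable, or stable outside a compact set.

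The threshold is determined by the singular solution
\begin{equation}\label{singular}
U(x)=-(2s+a)\log|x|+\log\lambda_a,\qquad
\lambda_a:=4^s\frac{\Gamma(\frac n2)\Gamma(s)}{\Gamma(\frac{n-2s}{2})}\left(s+\frac a2\right),
\end{equation}
and by Hardy's inequality \cite{Her,Ya}, which holds for all $0<s<n/2$ with a sharp constant:
\begin{equation}\label{hardy}
\Lambda\int_{\Rn}\frac{\vp^2}{|x|^{2s}}dx\leq[\vp]_s^2\quad\text{for }\vp\in C_c^\infty(\Rn),\qquad
\Lambda:=4^s\frac{\Gamma^2(\frac{n+2s}{4})}{\Gamma^2(\frac{n-2s}{4})}.
\end{equation}
Since $|x|^ae^U=\lambda_a|x|^{-2s}$, the solution $U$ is unstable exactly when
\begin{equation}\label{unstable}
\lambda_a>\Lambda.
\end{equation}
For $s=1$ this reads $2<n<10+4a$. For $a=0$ it reads $5\leq n\leq12$ if $s=2$, and $7\leq n\leq14$ if $s=3$.

When $s>1$, the kernel of $\s$ contains $-|x|^2$, so some condition at infinity is needed. We use the one-sided condition
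\begin{equation}\label{growth}
\limsup_{R\to\infty}R^{-n-2}\int_{B_R}u\,dx\geq0,
\end{equation}
which follows from the assumptions made in \cite{DGGW} and in \cite{FWY}. Our main result is the following.

\begin{theorem}\label{th:main}
Let $0<s<n/2$ and $a>-2s$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\lambda_a\leq\Lambda$.
\item[(ii)] Equation \eqref{eq} has a finite Morse index solution which, if $s>1$, satisfies \eqref{growth}.
\item[(iii)] Equation \eqref{eq} has a radial solution $u\in C(\Rn)$ which is stable in $\Rn$, lies strictly below $U$, and satisfies $u(x)-U(x)\to0$ as $|x|\to\infty$.
\end{itemize}
\end{theorem}

The implication (ii)$\Rightarrow$(i) contains the non-existence theorems of \cite{HY,FHY,FWY}. It removes their regularity hypotheses and covers all orders and all weights. The implication (i)$\Rightarrow$(iii) shows that the threshold cannot be improved even for continuous stable solutions. It was known in local cases, see \cite{JL,WY,DGGW}, and an analogue for power nonlinearities and $0<s<1$ is due to Hasegawa-Ikoma-Kawakami \cite{HIK}.

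We deduce the non-existence part from a quantitative statement.

\begin{theorem}\label{th:index}
Assume \eqref{unstable}. Let $u$ be a solution of \eqref{eq}, let $R_0\geq1$, and set $N(R)=\ind(u;\{R_0<|x|<R\})$. There is $c=c(n,s)>0$ such that the following hold.
\begin{itemize}
\item[(i)] If $s\leq1$, then for some constant $C_u$ and all $R>R_0$,
$$N(R)\geq c\,(\lambda_a-\Lambda)\log R-C_u.$$
\item[(ii)] If $s>1$ and \eqref{growth} holds, then
$$\limsup_{R\to\infty}\frac{N(R)}{\log R}\geq c\,(\lambda_a-\Lambda).$$
\end{itemize}
\end{theorem}

The rate $\log R$ is optimal. Indeed, the Cwikel-Lieb-Rozenblum inequality $\ind(V;\Omega)\leq C\int_\Omega V^{n/(2s)}dx$, see \cite{Fr}, gives $N(R)\leq C\log R$ for $u=U$. We do not claim that the factor $c\,(\lambda_a-\Lambda)$ is optimal.

The next theorem describes what happens without \eqref{growth}.

\begin{theorem}\label{th:poly}
Let $1<s<n/2$ and $a>-2s$.
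\begin{itemize}
\item[(i)] Assume \eqref{unstable}, and let $u$ be a finite Morse index solution of \eqref{eq}. Then there is an integer $1\leq k<s$ such that $R^{-n-2k}\int_{B_R}u\,dx$ has a finite negative limit as $R\to\infty$.
\item[(ii)] For each integer $1\leq k<s$, equation \eqref{eq} has a stable solution of the form $u=-|x|^{2k}+O(1)$.
\end{itemize}
\end{theorem}

Our method also gives a local form of the Liouville theorem.

\begin{theorem}\label{th:local}
Let $0<s<n/2$ and $a>-2s$, and assume that $\lambda_{\min\{a,0\}}>\Lambda$. Let $u\in L_s(\Rn)$ solve $\s u=|x|^ae^u$ in $B_2$, with $\ind(u;B_2)<\infty$. Then $u$ is continuous in $B_1$ and
$$\|u\|_{L^\infty(B_1)}\leq C(n,s,a)\big(1+\ind(u;B_2)+\|u\|_{L_s}\big).$$
\end{theorem}

For $a\leq0$ the function $U$ shows that the hypothesis is sharp. For stable solutions and $a=0$, regularity in the sharp range goes back to Crandall-Rabinowitz \cite{CR} when $s=1$, and is proved in \cite{DGGW} for the extremal solution of the Navier problem when $s=2$. For $0<s<1$ it was obtained by Ros-Oton \cite{RO} for extremal solutions in symmetric convex domains, and recently by Xiao \cite{Xi} for all nonnegative convex nonlinearities. Figalli-Zhang \cite{FZ} proved a priori bounds for finite Morse index solutions of supercritical equations when $s=1$. The points which appear to be new in Theorem \ref{th:local} are the arbitrary order and the linear dependence on the index.

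We now describe the main tool. Let
$$K(x)=c_0|x|^{2s-n},\qquad c_0=\frac{\Gamma(\frac{n-2s}{2})}{4^s\pi^{n/2}\Gamma(s)},$$
be the fundamental solution of $\s$, and let $\omega=|\mathbb S^{n-1}|=2\pi^{n/2}/\Gamma(\frac n2)$. We set $\beta:=c_0\omega\Lambda$ and note that
\begin{equation}\label{beta}
c_0\omega\lambda_a=2s+a,\qquad 2s+a-\beta=c_0\omega(\lambda_a-\Lambda).
\end{equation}

\begin{theorem}\label{th:count}
Let $0<r<R$ and $\Omega=\{r/4<|x|<4R\}$. For every nonnegative $V\in L^1_\loc(\Omega)$,
\begin{equation}\label{count}
\int_{r<|x|<R}KV\,dx\leq\beta\log\frac Rr+C(n,s)\big(1+\ind(V;\Omega)\big).
\end{equation}
\end{theorem}

For $V=|x|^ae^u$, the left-hand side of \eqref{count} controls how much the mean of $u$ decreases between the scales $r$ and $R$. The mean of a finite Morse index solution therefore stays above $-\beta\log R-C$. Jensen's inequality keeps it below $-(2s+a)\log R+C$. By \eqref{beta}, the two bounds are incompatible under \eqref{unstable}.

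Several ingredients have precedents. Truncations of $|x|^{-(n-2s)/2}$ are used as test functions in \cite{HY,FHY,FWY} to exclude homogeneous blow-down limits; we apply them to the solution itself. Comparing spherical means with Jensen's inequality is the last step in \cite{DF}. Estimating an index from below by disjointly supported test functions is classical, see \cite{Fe,GNY}. Our existence proof adapts the monotone iteration for travelling waves of integral equations, see \cite{Di}, and the proof of Theorem \ref{th:local} uses Hedberg's device \cite{Hed}.

Section \ref{sec2} contains a representation formula and an inequality for the means of a solution. In Section \ref{sec3} we prove Theorem \ref{th:count} and then the other four theorems. Two estimates for $[\,\cdot\,]_s$ are proved in Appendix \ref{app}.

\bigskip
\begin{center}
List of Notations:
\end{center}
\begin{itemize}
\item $B(x,R)$ is the open ball of center $x$ and radius $R$, and $B_R=B(0,R)$.
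\item $If=K*f$ is the Riesz potential of order $2s$, and $\gamma=\frac{n-2s}{2}$.
\item $\chi\in C_c^\infty(B_2)$ is radial, $0\leq\chi\leq1$, and $\chi=1$ on $B_1$.
\item $\rho\in C_c^\infty(\{\frac12<|x|<1\})$ is radial, $\rho\geq0$, $\int\rho=1$, and $\rho_R=R^{-n}\rho(\cdot/R)$.
\item $c$ and $C$ are positive constants depending only on $n$ and $s$, unless stated otherwise. The constant $C_u$ may also depend on $u$, $a$ and $R_0$, but not on $R$.
\end{itemize}

\section{Integral Estimates and Preliminaries}\label{sec2}

We first recall some standard facts. Away from the origin, the kernel of $\s$ is a multiple of $|x|^{-n-2s}$, and the multiple is zero if $s$ is an integer. Hence
\begin{equation}\label{decay}
|\s\vp(x)|\leq C\|\vp\|_{C^{2n+1}}(1+|x|)^{-n-2s}\quad\text{for }\vp\in C_c^\infty(B_2).
\end{equation}
By a partition of unity, $\sup_x(1+|x|)^{n+2s}|\s\vp(x)|$ is bounded by a Schwartz seminorm of $\vp$, for every Schwartz function $\vp$. For such $\vp$ we have $I\s\vp=\vp$ and $\int\s\vp\,dx=0$.

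The Riesz composition formula, see \cite[Chapter I]{La}, states that for $0<\operatorname{Re}z<n-2s$,
\begin{equation}\label{riesz}
I(|x|^{-z-2s})=\frac{|x|^{-z}}{\vartheta(z)},\qquad
\vartheta(z)=4^s\frac{\Gamma(\frac{z+2s}{2})\Gamma(\frac{n-z}{2})}{\Gamma(\frac z2)\Gamma(\frac{n-2s-z}{2})}.
\end{equation}
Note that $\vartheta(\gamma)=\Lambda$. Finally, since $|x-y|\leq2|y|$ when $|y|>|x|$,
\begin{equation}\label{loglower}
I(|x|^{-2s}\one_{B_1})(x)\geq c\log\frac1{|x|}\quad\text{for }0<|x|<1.
\end{equation}

The following representation is a variant of those in \cite{HY,FHY}.

\begin{lemma}\label{lem:rep}
Let $V\geq0$ satisfy $\int_{B_R}V\,dx=O(R^{n-2s}\log R)$ as $R\to\infty$, and define
$$\NN V(x)=\int_{\Rn}\big(K(x-y)-K(y)\one_{\{|y|>1\}}\big)V(y)\,dy.$$
Then $\int_{B_R}|\NN V|\,dx=O(R^n\log^2R)$ and $\s\NN V=V$ in $\Rn$. If $\s u=V$ in $\Rn$, then the spherical means of $u-\NN V$ about the origin equal $P(|x|^2)$, for a polynomial $P$ of degree less than $s$.
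\end{lemma}

\begin{proof}
Let $R\geq2$. We have $\int_{B_R}K(x-y)\,dx\leq CR^{2s}$ for all $y$, and
$$|K(x-y)-K(y)|\leq CR|y|^{2s-n-1}\quad\text{for }|x|<R,\ |y|>2R.$$
Summation over dyadic shells gives
$$\int_{1<|y|<2R}KV\,dy=O(\log^2R),\qquad R\int_{|y|>2R}|y|^{2s-n-1}V\,dy=O(\log R).$$
Therefore
$$\int_{B_R}\int_{\Rn}\big|K(x-y)-K(y)\one_{\{|y|>1\}}\big|V(y)\,dy\,dx=O(R^n\log^2R).$$
This proves the first claim and shows that $\NN V\in L_s(\Rn)$. Together with \eqref{decay}, it justifies the use of Fubini's theorem in $\int\NN V\,\s\vp\,dx=\int V\vp\,dy$.

Put $h=u-\NN V$, so that $\s h=0$. If $s$ is an integer, then $h$ is polyharmonic and the last claim is Pizzetti's mean value formula. Otherwise $h\in L_s(\Rn)$, and by density $\int h\,\s\vp\,dx=0$ for every Schwartz function $\vp$. Every function whose Fourier transform lies in $C_c^\infty(\Rn\setminus\{0\})$ has the form $\s\vp$. So $\hat h$ is supported at the origin and $h$ is a polynomial. Its degree is less than $2s$ because $h\in L_s(\Rn)$, and the claim follows.
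\end{proof}

For example, a change of variables shows that the radial function $H=\NN(|x|^{-2s})$ satisfies $H(tx)=H(x)-c_0\omega\log t$. By \eqref{beta},
\begin{equation}\label{Urep}
U=\NN(\lambda_a|x|^{-2s})+\mathrm{const},
\end{equation}
which confirms that $U$ solves \eqref{eq}.

Next we compare the means of $u$ at two scales. The function $I\rho$ is smooth and bounded. Since $\rho$ has mass one and vanishing first moments, Taylor's formula and scaling give
\begin{equation}\label{taylor}
|\partial^\alpha(I\rho_R-K)(x)|\leq C_\alpha R^2|x|^{2s-n-2-|\alpha|}\quad\text{for }|x|\geq2R,
\end{equation}
for every multi-index $\alpha$.

\begin{proposition}\label{prop:mean}
Let $\s u=V\geq0$ in $\Rn$. If $s>1$, assume also that $V$ satisfies the hypothesis of Lemma \ref{lem:rep} and that $P$ is constant. Then for $R\geq1$,
\begin{equation}\label{mean}
\int u\rho\,dx-\int u\rho_R\,dx\leq\int_{B_{2R}}V\,I\rho\,dx+\mathcal T(R),
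\end{equation}
where $\mathcal T(R)=0$ if $s\leq1$, and $\mathcal T(R)=CR^2\int_{|x|>2R}|x|^{-2}KV\,dx$ if $s>1$.
\end{proposition}

\begin{proof}
Let $G=I(\rho-\rho_R)$. Then $G$ is smooth and $G\leq I\rho$. By \eqref{taylor},
\begin{equation}\label{G}
|\partial^\alpha G(x)|\leq C_\alpha R^2|x|^{2s-n-2-|\alpha|}\quad\text{for }|x|\geq2R.
\end{equation}

Let $s>1$. The function $\rho-\rho_R$ is radial and has integral zero. Hence Lemma \ref{lem:rep} and Fubini's theorem give
$$\int u(\rho-\rho_R)\,dx=\int\NN V\,(\rho-\rho_R)\,dx=\int VG\,dx,$$
and \eqref{mean} follows from \eqref{G}.

If $s=1$, then $K$ is harmonic away from the origin. So $G$ vanishes outside $B_{2R}$, and we take $\vp=G$ in \eqref{weak}.

Let $s<1$. Now $K$ is subharmonic away from the origin. Thus, for $|x|\geq2R$, the mean $\int K(x-ty)\rho(y)\,dy$ is nondecreasing in $t\in[1,R]$. This shows that $G\leq0$ outside $B_{2R}$. Put $G_j=G\chi(2^{-j}\cdot)\in C_c^\infty(\Rn)$. By \eqref{G} and a rescaling of \eqref{decay}, for large $j$,
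$$|\s(G_{j+1}-G_j)(x)|\leq CR^22^{j(2s-2)}(2^j+|x|)^{-n-2s}.$$
Since $s<1$, the sequence $\s G_j$ converges in the norm $\sup(1+|x|)^{n+2s}|\cdot|$. Its limit is $\s G=\rho-\rho_R$, because $G_j\to G$ in $L^1(\Rn)$. As $u\in L_s(\Rn)$, we conclude that
$$\int u(\rho-\rho_R)\,dx=\lim_{j\to\infty}\int VG_j\,dx\leq\int_{B_{2R}}VG\,dx\leq\int_{B_{2R}}V\,I\rho\,dx.\qedhere$$
\end{proof}

\section{Counting Estimate and Classification}\label{sec3}

\subsection{Counting Estimate}

The proof of Theorem \ref{th:count} has two steps. The first shows that large concentrations of $V$ cost index. The second recovers the sharp constant $\beta$ from radial test functions.

\begin{proof}[Proof of Theorem \ref{th:count}]
We may assume that $N:=\ind(V;\Omega)$ is finite. Let $p=\lfloor\log_2r\rfloor$ and $q=\lfloor\log_2R\rfloor$. For $p\leq j\leq q$ put
$$S_j=\{2^j\leq|x|<2^{j+1}\},\qquad M_j=\int_{S_j}|x|^{2s-n}V\,dx.$$
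With $m=\omega\Lambda\log2$, it suffices to prove that
\begin{equation}\label{goal}
\sum_{j=p}^q(M_j-m)\leq C(1+N).
\end{equation}

\emph{Step 1.} We claim that there is $C_1=C_1(n,s)$ such that
\begin{equation}\label{step1}
\sum_{j=p}^q(M_j-C_1)_+\leq CN.
\end{equation}
Fix an integer $k_0=k_0(n)$ with $2^{k_0}>4\sqrt n$. For $k\geq k_0$, let $\mathcal Q_{j,k}$ be the family of dyadic cubes of side $2^{j-k}$ which meet $S_j$. For $Q\in\mathcal Q_{j,k}$, the concentric double $2Q$ lies in $\{2^{j-1}<|x|<2^{j+2}\}\subset\Omega$.

By translating and dilating one fixed function, we obtain $\vp_Q\in C_c^\infty(\operatorname{int}2Q)$ with $\vp_Q=1$ on $Q$ and $[\vp_Q]_s^2=C_0\ell(Q)^{n-2s}$. Here $\ell(Q)$ is the side of $Q$. Call $Q$ heavy if
$$\int_QV\,dx>2C_0\ell(Q)^{n-2s},$$
and light otherwise. Let $h_{j,k}$ be the number of heavy cubes in $\mathcal Q_{j,k}$.

Consider heavy cubes $Q_i$ with pairwise disjoint doubles. By Lemma \ref{lem:disjoint}, every nontrivial combination $\vp=\sum t_i\vp_{Q_i}$ satisfies
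$$[\vp]_s^2\leq2C_0\sum t_i^2\ell(Q_i)^{n-2s}<\sum t_i^2\int_{Q_i}V\,dx\leq\int V\vp^2dx.$$
So there are at most $N$ such cubes. Now fix $k$. The doubles of cubes from $\mathcal Q_{j,k}$ and $\mathcal Q_{j',k}$ can meet only if $|j-j'|\leq2$. Hence each double meets at most $C$ others, and a greedy selection gives
\begin{equation}\label{heavy}
\sum_{j=p}^qh_{j,k}\leq CN\quad\text{for every }k\geq k_0.
\end{equation}

By \eqref{heavy}, the points of $S_j$ which lie in a heavy cube of $\mathcal Q_{j,k}$ for every $k$ form a Lebesgue null set. Any other point of $S_j$ lies either in a light cube of $\mathcal Q_{j,k_0}$, or in a light cube which is one of the $2^n$ children of a heavy cube of some $\mathcal Q_{j,k}$. Since $\#\mathcal Q_{j,k_0}\leq C$, we obtain
$$M_j\leq2^{-j(n-2s)}\int_{S_j}V\,dx\leq C_1+C\sum_{k\geq k_0}h_{j,k}2^{-k(n-2s)}.$$
Summing in $j$, and using \eqref{heavy} and $n>2s$, we get \eqref{step1}.

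\emph{Step 2.} Put $M_j'=\min\{M_j,C_1\}$. For a block of consecutive integers $J=\{i,\dots,l\}\subset\{p,\dots,q\}$, define its excess by
$$e(J)=\sum_{j\in J}(M_j'-m).$$
If $\#J\geq3$, choose $\psi_J\in C_c^\infty((i\log2,(l+1)\log2))$ with $0\leq\psi_J\leq1$ and $\psi_J=1$ on $[(i+1)\log2,l\log2]$, whose derivatives up to order $n$ are bounded by $C$. Set $\vp_J=|x|^{-\gamma}\psi_J(\log|x|)\in C_c^\infty(\Omega)$. With the local quadratic form $\mathcal E$ of Lemma \ref{lem:mellin}, we have
$$\mathcal E(\psi_J)\leq m\,\#J+C_2,\qquad\int V\vp_J^2\,dx\geq\sum_{j\in J}M_j'-2C_1,$$
where $C_2=C_2(n,s)>0$. Call $J$ full if $e(J)>C_3:=C_2+2C_1$. A full block has at least three elements, and it satisfies $\mathcal E(\psi_J)<\int V\vp_J^2\,dx$.

For pairwise disjoint full blocks, the functions $\psi_J$ have disjoint supports. So every nontrivial combination $\vp=\sum t_J\vp_J$ satisfies
$$[\vp]_s^2\leq\mathcal E\Big(\sum t_J\psi_J\Big)=\sum t_J^2\,\mathcal E(\psi_J)<\int V\vp^2dx.$$
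Hence there are at most $N$ pairwise disjoint full blocks.

Now go through $p,p+1,\dots,q$ in order, and close a block as soon as it becomes full. This produces at most $N$ full blocks, each of excess at most $C_3+C_1$, and possibly one last block of excess at most $C_3$. Thus
$$\sum_{j=p}^q(M_j'-m)\leq(C_3+C_1)(N+1).$$
Adding \eqref{step1} gives \eqref{goal}.
\end{proof}

\subsection{Non-existence of Finite Morse Index Solutions}

\begin{proof}[Proof of Theorem \ref{th:index}]
Let $V=|x|^ae^u$. The function $N$ is nondecreasing, and the estimates below are trivial where it is infinite. By Theorem \ref{th:count},
\begin{equation}\label{shell}
\int_{r<|x|<r'}KV\,dx\leq C(1+N(4r'))\quad\text{for }4R_0\leq r<r'\leq2r.
\end{equation}
Let $R\geq8R_0$. By \eqref{shell},
$$\int e^u\rho_R\,dx\leq C_uR^{-2s-a}\int_{R/2<|x|<R}KV\,dx\leq C_uR^{-2s-a}(1+N(4R)).$$
Jensen's inequality then gives
\begin{equation}\label{jensen}
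\int u\rho_R\,dx\leq-(2s+a)\log R+\log(1+N(4R))+C_u.
\end{equation}

On the other hand, $I\rho$ is bounded, and $I\rho\leq(1+C|x|^{-2})K$ for $|x|\geq2$ by \eqref{taylor}. On $\{4R_0<|x|<2R\}$ we apply Theorem \ref{th:count} to the term $K$. We apply \eqref{shell}, summed over dyadic shells, to the term $|x|^{-2}K$. The result is
\begin{equation}\label{potential}
\int_{B_{2R}}V\,I\rho\,dx\leq\beta\log R+CN(8R)+C_u.
\end{equation}
Whenever Proposition \ref{prop:mean} applies, \eqref{mean}, \eqref{jensen} and \eqref{potential} combine to give
\begin{equation}\label{key}
(2s+a-\beta)\log R\leq CN(8R)+\mathcal T(R)+C_u.
\end{equation}
If $s\leq1$, the proposition always applies and $\mathcal T=0$. In view of \eqref{beta}, this proves (i).

Let $s>1$. We may assume that the upper limit in (ii) is finite. Let $\delta$ be any larger number, so that $N(R)\leq\delta\log R$ for all large $R$. By \eqref{shell}, $V$ satisfies the hypothesis of Lemma \ref{lem:rep}. That lemma gives
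\begin{align*}
\int u\rho_R\,dx&=\int P(R^2|x|^2)\rho\,dx+O(\log^2R),\\
R^{-n}\int_{B_R}u\,dx&=\int_{B_1}P(R^2|x|^2)\,dx+O(\log^2R).
\end{align*}
Suppose that $P$ has degree $k\geq1$. The first expression is bounded above by \eqref{jensen}, so the leading coefficient of $P$ is negative. The second expression then shows that
\begin{equation}\label{polycase}
\lim_{R\to\infty}R^{-n-2k}\int_{B_R}u\,dx\in(-\infty,0),
\end{equation}
which contradicts \eqref{growth}. Hence $P$ is constant and \eqref{key} holds. By \eqref{shell}, for large $R$,
$$\mathcal T(R)\leq C\sum_{j\geq1}4^{-j}\big(1+N(2^{j+3}R)\big)\leq C\delta\log R+C(1+\delta).$$
Dividing \eqref{key} by $\log R$ and letting $R\to\infty$, we get $2s+a-\beta\leq C\delta$. By \eqref{beta}, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, {\rm(ii)$\Rightarrow$(i)}, and of Theorem \ref{th:poly} {\rm(i)}]
Assume \eqref{unstable}, and let $u$ have finite Morse index. Then $N$ is bounded for a suitable $R_0$. This contradicts Theorem \ref{th:index} if $s\leq1$, or if $s>1$ and \eqref{growth} holds.

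If $s>1$ and \eqref{growth} is not assumed, the preceding proof applies with every $\delta>0$. A constant $P$ would give $2s+a\leq\beta$, contrary to \eqref{unstable}. So $P$ has degree $k$ with $1\leq k<s$, and \eqref{polycase} holds.
\end{proof}

\begin{remark}
The form of the weight was used only in \eqref{jensen}. Theorem \ref{th:index} therefore remains true for $\s u=W(x)e^u$, where $W\geq0$ is any measurable function with $\liminf_{|x|\to\infty}|x|^{-a}W(x)>0$.
\end{remark}

\subsection{Existence of Stable Solutions}

A solution as in Theorem \ref{th:main} (iii) satisfies \eqref{growth}, so (iii) implies (ii). It remains to prove that (i) implies (iii). We look for $u=U-z$, where $z$ is a fixed point of
$$Tz:=\lambda_aI\big(|x|^{-2s}(1-e^{-z})\big).$$
This formulation needs only the positivity of $K$, and no maximum principle for $\s$.

\begin{proof}[Proof of Theorem \ref{th:main}, {\rm(i)$\Rightarrow$(iii)}]
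On nonnegative functions, $T$ preserves order and commutes with dilations. It also preserves the class of radial nonincreasing functions, since the convolution of two nonnegative functions of this class is again in the class.

\emph{Step 1. Approximate fixed points.} Let $0<\e<1$. From $1-e^{-z}\leq z$, \eqref{riesz} and $\lambda_a\leq\Lambda$ we get
$$T(\e|x|^{-\gamma})\leq\frac{\lambda_a}{\Lambda}\,\e|x|^{-\gamma}\leq\e|x|^{-\gamma}.$$
Define $w_0=\e\one_{B_1}$ and $w_{k+1}=\max\{Tw_k,\e\one_{B_1}\}$. This sequence is nondecreasing and bounded by $\e|x|^{-\gamma}$. Its limit $w$ is radial and nonincreasing, and by monotone convergence $w=\max\{Tw,\e\one_{B_1}\}$. In particular, $w$ tends to $0$ at infinity, and by \eqref{loglower} it tends to $+\infty$ at the origin. A suitable dilation $z_\e$ of $w$ therefore satisfies
\begin{equation}\label{approx}
Tz_\e\leq z_\e\leq Tz_\e+\e,\qquad z_\e\geq1\ \text{ for }|x|<1,\qquad z_\e\leq1\ \text{ for }|x|>1.
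\end{equation}

\emph{Step 2. The limit $\e\to0$.} Put $F_\e=1-e^{-z_\e}\in[0,1]$ and write
$$Tz_\e=\lambda_a\NN(|x|^{-2s}F_\e)+m_\e,\qquad m_\e=\lambda_ac_0\int_{|y|>1}\frac{F_\e}{|y|^n}\,dy.$$
If $|x|=2$ and $|y|>1$, then $|x-y|\leq3|y|$. Hence $3^{2s-n}m_\e\leq Tz_\e(x)\leq1$, and $m_\e$ is bounded. By Helly's theorem, along a sequence $\e\to0$ we have $m_\e\to m_0$, and $F_\e\to F$ pointwise in $\Rn\setminus\{0\}$ with $F$ radial and nonincreasing. By Fatou's lemma,
\begin{equation}\label{fatou}
m':=m_0-\lambda_ac_0\int_{|y|>1}\frac{F}{|y|^n}\,dy\geq0.
\end{equation}
For $x\neq0$ the function $|K(x-y)-K(y)\one_{\{|y|>1\}}|\,|y|^{-2s}$ is integrable in $y$. By dominated convergence and \eqref{approx}, $z_\e$ converges pointwise to
$$z=\lambda_a\NN(|x|^{-2s}F)+m_0=\lambda_aI(|x|^{-2s}F)+m',$$
and $F=1-e^{-z}$. The integral in \eqref{fatou} is finite and $F$ is monotone, so $F$ and $z$ tend to $0$ at infinity. Since $z\geq m'$, it follows that $m'=0$ and $z=Tz$.

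Moreover, $F\geq1-e^{-1}$ in $B_1\setminus\{0\}$. Hence $z>0$ everywhere, and \eqref{loglower} gives $z\geq\tau\log(1/|x|)$ in $B_1$ for some $\tau>0$.

\emph{Step 3. The solution.} Let $u=U-z$ and
$$V=|x|^ae^u=\lambda_a|x|^{-2s}e^{-z}=\lambda_a|x|^{-2s}(1-F).$$
By \eqref{Urep} we have $u=\NN V+\mathrm{const}$, so $u$ solves \eqref{eq} by Lemma \ref{lem:rep}. Since $V\leq\lambda_a|x|^{-2s}\min\{1,|x|^\tau\}$, we have $V\in L^p_\loc(\Rn)$ for some $p>\frac n{2s}$. Thus $u$ is continuous in $\Rn$. Finally $V\leq\Lambda|x|^{-2s}$, so $u$ is stable by \eqref{hardy}. By Step 2, $u<U$ and $u-U\to0$ at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poly} {\rm(ii)}]
Let $W=|x|^ae^{-|x|^{2k}}$. Since $a>-2s$, both $IW$ and $|x|^{2s}W$ are bounded. Choose $\e>0$ with $e\e\,IW\leq1$ and $e\e\,|x|^{2s}W\leq\Lambda$. The iteration $w_0=0$, $w_{j+1}=\e I(We^{w_j})$ increases to a function $w$ with $0\leq w\leq1$ and $\s w=\e We^w$.

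Since $k<s$, the function $|x|^{2k}$ lies in $L_s(\Rn)$. It is annihilated by $\s$, because $|\xi|^{2s}\hat\vp(\xi)$ vanishes at the origin together with its derivatives up to order $2k$. So $u=w-|x|^{2k}+\log\e$ solves \eqref{eq}. It is stable by \eqref{hardy}, since $|x|^ae^u=\e We^w\leq\Lambda|x|^{-2s}$.
\end{proof}

\subsection{Interior Regularity}

\begin{proof}[Proof of Theorem \ref{th:local}]
In this proof constants may also depend on $a$. Put
$$V=|x|^ae^u,\qquad A=1+\ind(u;B_2)+\|u\|_{L_s},\qquad\kappa=\frac\beta{2s},\qquad a_-=\max\{-a,0\}.$$
By \eqref{beta}, the hypothesis says that $a_-<2s(1-\kappa)$. In particular $\kappa<1$. Fix $\mu$ with $\frac{a_-}n<\mu<(1-\kappa)\frac{2s}n$, and define
$$p_0=1,\qquad\frac1{p_{i+1}}=\frac\kappa{p_i}+\mu.$$
Then $1/p_i$ decreases to $\mu/(1-\kappa)<2s/n$. Fix $k\geq1$ with $p_k>\frac n{2s}$, and let $d=\frac1{8k}$.

Let $\Phi=K\chi(2\,\cdot/d)$, which is supported in $B_d$. Then $\s\Phi=\delta_0-g$, where $g=\s(K-\Phi)$ is smooth. Outside $B_{2d}$ we have $g=-\s\Phi$, so $|g|\leq C(1+|x|)^{-n-2s}$ in $\Rn$. Testing the equation with $\Phi*\eta$ for $\eta\in C_c^\infty(B_{3/2})$ gives
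\begin{equation}\label{param}
u=\Phi*V+g*u\quad\text{a.e. in }B_{3/2}.
\end{equation}
The function $g*u$ is continuous, and it is bounded by $CA$ in $B_{3/2}$. In particular $u\geq-CA$ there. We now apply Theorem \ref{th:count} with center $x$, noting that $B(x,4d)\subset B_2$. For a.e. $x\in B_{3/2}$ and all $0<r\leq d$, this gives
\begin{equation}\label{point}
u(x)\leq\beta\log\frac1r+CA+\int_{B(x,r)}K(x-y)V(y)\,dy.
\end{equation}

Let $D_i=B_{3/2-id}$. We claim that
\begin{equation}\label{iter}
\|V\|_{L^{p_i}(D_i)}\leq e^{CA}\quad\text{for }0\leq i\leq k.
\end{equation}
For $i=0$, this follows by testing the equation with a cut-off function and using \eqref{decay}. Suppose that it holds for some $i<k$, and let $\mathcal M$ be the Hardy-Littlewood maximal function of $V\one_{D_i}$. For $x\in D_{i+1}$, summation over dyadic shells shows that the integral in \eqref{point} is at most $Cr^{2s}\mathcal M(x)$. Choosing $r=d(1+\mathcal M(x))^{-1/(2s)}$, we obtain
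$$V\leq e^{CA}|x|^{-a_-}(1+\mathcal M)^\kappa\quad\text{a.e. in }D_{i+1}.$$
By the weak type $(p_i,p_i)$ maximal inequality, $\|\mathcal M\|_{L^q(B_2)}\leq C_q\|V\|_{L^{p_i}(D_i)}$ for every $0<q<p_i$. Since $\frac1{p_{i+1}}>\frac\kappa{p_i}+\frac{a_-}n$, H\"older's inequality gives \eqref{iter} for $i+1$.

Now $D_k=B_{11/8}$ and $p_k>\frac n{2s}$, so \eqref{param} shows that $u$ is continuous in $B_{5/4}$. By \eqref{point}, \eqref{iter} and H\"older's inequality, for $x\in B_1$ and $0<r\leq d$,
$$u(x)\leq\beta\log\frac1r+CA+r^{2s-n/p_k}e^{CA}.$$
Taking $r=de^{-C'A}$ with $C'=C'(n,s,a)$ large gives $u\leq CA$ in $B_1$.
\end{proof}

\begin{remark}\label{rem:a}
Formula \eqref{param} uses no information on the index, and it shows that \eqref{eq} has no solution when $a\leq-2s$. Indeed, it gives $u\geq\Phi*V-C_u$ near the origin. So $u$ is bounded below there, and $V$ exceeds a multiple of $|x|^{-2s}$. By \eqref{loglower}, $u\geq\tau\log(1/|x|)-C_u$ near the origin for some $\tau>0$. Then $V$ exceeds a multiple of $|x|^{-2s-\tau}$. Hence $u\geq\tau'|x|^{-\tau}-C_u$ for some $\tau'>0$, which contradicts $V\in L^1_\loc$.
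\end{remark}

\appendix
\section{}\label{app}

Here we prove the two estimates used in Theorem \ref{th:count}. They allow us to combine disjointly supported test functions although the energy is nonlocal.

\begin{lemma}\label{lem:disjoint}
If $\vp_1,\dots,\vp_l\in C_c^\infty(\Rn)$ have pairwise disjoint supports, then $[\sum_i\vp_i]_s^2\leq2\sum_i[\vp_i]_s^2$.
\end{lemma}

\begin{proof}
Write $s=m+\sigma$ with $m$ an integer and $0\leq\sigma<1$. By Plancherel's theorem,
$$[\vp]_s^2=\sum_{j_1,\dots,j_m}[\partial_{j_1}\cdots\partial_{j_m}\vp]_\sigma^2.$$
So it suffices to treat the order $\sigma$. The case $\sigma=0$ is clear. For $0<\sigma<1$, the quantity $[\vp]_\sigma^2$ is a constant multiple of
$$\iint\frac{(\vp(x)-\vp(y))^2}{|x-y|^{n+2\sigma}}\,dx\,dy.$$
For each pair $(x,y)$, at most two of the differences $\vp_i(x)-\vp_i(y)$ are nonzero. The claim follows from the Cauchy-Schwarz inequality.
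\end{proof}

\begin{lemma}\label{lem:mellin}
There is $C=C(n,s)$ such that, for $\psi\in C_c^\infty(\mathbb R)$ and $\vp=|x|^{-\gamma}\psi(\log|x|)$,
$$[\vp]_s^2\leq\mathcal E(\psi):=\omega\Lambda\int_{\mathbb R}\psi^2dt+C\int_{\mathbb R}\big(|\psi'|^2+|\psi^{(n)}|^2\big)dt.$$
\end{lemma}

\begin{proof}
We use the Mellin transform, as in \cite{Her,Ya}. For real $\xi$ let
$$\Theta(\xi)=\vartheta(\gamma-i\xi)=4^s\frac{|\Gamma(\frac{n+2s}{4}+\frac{i\xi}2)|^2}{|\Gamma(\frac{n-2s}{4}+\frac{i\xi}2)|^2}.$$
This function is smooth and even, $\Theta(0)=\Lambda$, and $\Theta(\xi)=O(|\xi|^{2s})$ at infinity by Stirling's formula. Since $s<n$, it follows that
\begin{equation}\label{symbol}
\Theta(\xi)\leq\Lambda+C(\xi^2+\xi^{2n}).
\end{equation}
Let $\hat\psi(\xi)=\int\psi(t)e^{-it\xi}dt$, and define
$$f(x)=\frac1{2\pi}\int_{\mathbb R}\Theta(\xi)\hat\psi(\xi)|x|^{-\gamma-2s+i\xi}d\xi.$$
Then $|f|$ is bounded by a multiple of $|x|^{-\gamma-2s}$. By \eqref{riesz} and Fubini's theorem, $If=\vp$. Using Fubini's theorem again, and then $2\gamma+2s=n$, we get
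$$[\vp]_s^2=\int If\,\s\vp\,dx=\int f\vp\,dx=\frac\omega{2\pi}\int_{\mathbb R}\Theta(\xi)|\hat\psi(\xi)|^2d\xi.$$
The lemma follows from \eqref{symbol} and Plancherel's theorem.
\end{proof}

\end{document}
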